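\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\title{\bf A resolution of trace relations by giant graviton thimbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Stanford found that the maximal giant graviton is an unstable saddle in the half-BPS sector, and proposed that the states on its Lefschetz thimble are dual to trace relations. We prove an algebraic form of this duality for any number of giants and for all operators built from a scalar $Z$ and any further adjoint bosons and fermions. The thimble of $k$ giants carries closed strings and a gauged $U(k)$ model of open strings, in which only the $k$ Casimirs of the position matrix are Wick-rotated. For every $N$, these spaces form a free resolution of the finite $N$ Hilbert space. The resolution commutes with the tree-level supercharge of $\mathcal N=4$ SYM, so it computes the $1/16$-BPS cohomology. Its Euler characteristic is the Gaiotto--Lee expansion. As an application, we prove the conjecture of Budzik and Gaiotto that the open loop equations generate all relations among trace relations.
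\end{abstract}

\tableofcontents

\section{Introduction}

Consider the multi-trace operators of a $U(N)$ theory with adjoint letters. We single out a bosonic letter $Z$ and call the other letters $Y_a$ {\it impurities}. At infinite $N$ the traces freely generate a ring $\cH_\infty$. The space $\cH_N$ of operators at finite $N$ is its quotient by the trace relations. Without impurities we have the half-BPS sector of $\mathcal N=4$ SYM, where the relations are generated by the single-column operators $e_{N+1}(Z),e_{N+2}(Z),\dots$ defined by $\sum_j x^je_j(Z)=\exp\Tr\log(1+xZ)$. If $R$ counts the $Z$'s and $(q)_k=\prod_{j=1}^k(1-q^j)$, then
\begin{equation}\label{half}
\sum_{\text{no impurities}}q^R=\frac1{(q)_N}=\frac1{(q)_\infty}\sum_{k=0}^\infty\frac{(-1)^kq^{kN+k(k+1)/2}}{(q)_k}.
\end{equation}
Lee and Stanford \cite{LS} obtained the $k$-th term from the thimble of an unstable saddle on the giant graviton phase space $\CP^\infty$ \cite{Beasley,Biswas}. They proposed that the thimble states of one giant are dual to the columns $e_{N+1+j}(Z)$. They left open how the higher saddles are related to the $U(k)$ theory on $k$ giants.

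A small example suggests what happens outside this sector. With one impurity, the independent operators are $\Tr(YZ^j)$ with $j<N$, times half-BPS operators. So
\begin{align}
\sum_{\text{one impurity}}q^R&=\frac{1+q+\dots+q^{N-1}}{(q)_N}\nonumber\\
&=\frac1{(q)_\infty}\sum_{k=0}^\infty\frac{(-1)^kq^{kN+k(k+1)/2}}{(q)_k}\bigg[\underbrace{\frac1{1-q}}_{\text{closed string}}+\underbrace{q^{-1}+\dots+q^{-k}}_{\text{open string}}\bigg].
\end{align}
The second line follows from (\ref{half}) at rank $N-1$, because the bracket equals $q^{-k}/(1-q)$. Its last $k$ terms count the $U(k)$ invariants $\tr(\Psi\Phi^j)$ with $j<k$, where $\Phi$ is the position matrix of the giants and $\Psi$ is an open string carrying the impurity.

In this paper we show that this pattern holds for any number of impurities, and that it holds for the states themselves. We define a space $\cV_k$ of open string states on the thimble of $k$ giants. It depends on $N$ only through a shift of $R$ by $kN$. {\it Our main result is that for every $N\ge0$ and every set of bosonic or fermionic impurities there is an exact sequence of $\cH_\infty$-modules}
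\begin{equation}\label{main}
\boxed{\ \cdots\xrightarrow{\ \partial\ }\cH_\infty\otimes\cV_2\xrightarrow{\ \partial\ }\cH_\infty\otimes\cV_1\xrightarrow{\ \partial\ }\cH_\infty\longrightarrow\cH_N\longrightarrow0\ }
\end{equation}
{\it in which all maps preserve the charges.} Thus the states of one giant generate all trace relations, the states of two giants generate all relations among those, and so on. We give the first map explicitly, and it contains the identification proposed in \cite{LS}. The sequence gives upper and lower bounds on finite $N$ degeneracies. It also computes the tree-level $1/16$-BPS cohomology.

The idea that brane states should resolve $\cH_N$ is due to Lee \cite{Lee}, who matched half-BPS brane states to a Koszul complex and proposed that the relation holds generally at zero coupling. Coincident half-BPS giants were also quantized in \cite{EMR}. The Euler characteristic of (\ref{main}) is the single-sum expansion of Gaiotto and Lee \cite{GL}, which Huang recently proved for the superconformal index using Hall--Littlewood polynomials \cite{Huang}. Budzik and Gaiotto \cite{BG} described $\cH_N$ as a gauged geometric quantization of determinants and traces, subject to ``open loop equations.'' They conjectured that these equations present the ideal of trace relations, and we will prove this. They also conjectured that a certain BRST complex categorifies Murthy's expansion \cite{Murthy}. That complex is different from ours and we do not address it.

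Our arguments are algebraic. Like \cite{BG}, we use string language for structures in the gauge theory, and we do not derive them from the D3 action. We always work at fixed impurity content, so the three-species expansion of \cite{Imamura} is outside our scope.

Section \ref{classical} describes the phase space near $k$ giants. Section \ref{quantum} derives (\ref{main}) and its consequences from two claims, which are proved in section \ref{model}. Section \ref{loop} proves the conjecture of \cite{BG}.

\section{Classical analysis}\label{classical}

\subsubsection*{Conventions}
The {\it charges} of an operator are $R$ and the number $n_a$ of each $Y_a$. We write $n=\sum_an_a$. There may be infinitely many letters, since only finitely many occur at given charges. Duals are taken charge by charge, and a dual vector is assigned the charges of the operators it pairs with. We write the proofs for bosonic impurities and include fermions in appendix \ref{fermions}.

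We will use the fundamental theorems of invariant theory \cite{Procesi,Razmyslov} in the following form. The $GL_N$ invariants of a set of matrices, vectors and covectors are generated by traces and by contractions covector$\,\cdot\,$matrices$\,\cdot\,$vector. These generators satisfy no relation of total degree at most $N$. In particular $\cH_\infty\to\cH_N$ is onto, and it is an isomorphism when $R+n\le N$.

\subsubsection*{Functions on the phase space}
The phase space is most easily described through its ring of wave functions,
\begin{equation}
\cM=\bigoplus_{N\ge0}\cH_N^*.
\end{equation}
We call $N$ the {\it rank}. Evaluating an operator on block-diagonal matrices gives a map $\cH_{N+N'}\to\cH_N\otimes\cH_{N'}$, and its transpose is a commutative product on $\cM$. Let $w_j\in\cH_1^*$ extract the coefficient of $Z^j$. Operators without impurities are symmetric polynomials in the eigenvalues of $Z$, so the $n=0$ part of $\cM$ is
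\begin{equation}
\cS=\bC[w_0,w_1,\dots].
\end{equation}
The $w_j$ are the homogeneous coordinates on the $\CP^\infty$ of \cite{LS}. At the $k$-th saddle only $w_k$ is nonzero.

Points of the phase space are coherent states. By a {\it family} over a commutative algebra $\cB$ we mean a sequence of operators $D_N$, each a formal sum over charges with coefficients in $\cB$, such that $D_0=1$ and
\begin{equation}
D_{N+N'}(X\oplus X')=D_N(X)\,D_{N'}(X').
\end{equation}
Here $X$ stands for all the letters. Determinants and exponentials of single traces have this property. A family defines a ring homomorphism $\cM\to\cB$ by $s\mapsto\langle s,D_N\rangle$. Under it, $\sum_jw_jz^j$ becomes $D_1$ evaluated at $Z=z$ and $Y_a=0$. We denote the images of the $w_j$ by the same symbols.

\subsubsection*{Ansatz for $k$ giants}
Call a word $O_\alpha$ {\it open} if it begins and ends with an impurity. A single impurity counts as an open word. Such words represent open strings on the maximal giant $\det Z$ \cite{BHLN,GL}. Consider the family
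\begin{equation}\label{ansatz}
D^{(k)}_N=c^N\,e^{\Tr W}\det\nolimits_{kN}\big(Z-\Phi-\psi\big),\qquad W=\sum_\gamma t_\gamma\,\gamma,\qquad\psi=\sum_\alpha\Psi_\alpha\otimes O_\alpha .
\end{equation}
The sum in $W$ runs over nonempty words up to cyclic rotation. The parameters $\Phi$ and $\Psi_\alpha$ are $k\times k$ matrices, and tensor products with the identity are implicit. This is a gauge-fixed form of the multi-determinant generating function of \cite{BG}. It defines a homomorphism
\begin{equation}
\rho_k:\cM\to\cB_k=\bC[c^{\pm1}]\otimes\bC[t]\otimes\cA_k,\qquad\cA_k=\bC[\Phi,\Psi_\alpha]^{GL_k}.
\end{equation}
We give $c$ rank one and $R=k$, and we give $\Phi$ the charge $R=-1$. The variable $t_\gamma$ has the charges of $\gamma$, and $\Psi_\alpha$ has those of $O_\alpha$ with $R$ lowered by one. Then $\rho_k$ preserves rank and charges. The closed string factor $\bC[t]$ is identified with $\cH_\infty^*$ by $s\mapsto\langle s,e^{\Tr W}\rangle$.

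\subsubsection*{The unstable directions}
Define the Casimirs of $\Phi$ by $\det(z-\Phi)=z^k+u_1z^{k-1}+\dots+u_k$. Setting $N=1$ in (\ref{ansatz}) gives
\begin{equation}\label{wu}
\sum_jw_jz^j=c\,\exp\Big(\sum_{j\ge1}t_{Z^j}z^j\Big)\big(z^k+u_1z^{k-1}+\dots+u_k\big).
\end{equation}
To linear order, $w_{k-j}/w_k=u_j$ and $w_{k+j}/w_k=t_{Z^j}$. So the $k$ unstable complex coordinates of \cite{LS} are the Casimirs of the $U(k)$ theory. More precisely, the exponential in (\ref{wu}) is an invertible power series, so in $\cB_k$ we have
\begin{equation}\label{ideal}
J\equiv(w_0,\dots,w_{k-1})=(u_1,\dots,u_k),\qquad w_k=c\ \text{ mod }J.
\end{equation}
Some invariants containing $\Psi_\alpha$ also have negative $R$. They cause no divergence, because at fixed $n$ they can be excited only finitely many times.

\section{Quantum analysis}\label{quantum}

\subsubsection*{Thimble states as poles}
The states of the Wick-rotated oscillator in \cite{LS} are $\mathrm{Hermite}_j(\mathrm iX)e^{X^2/2}$. Introduce the ladder operators $u=(X-\partial_X)/\sqrt2$ and $\partial_u=(X+\partial_X)/\sqrt2$, so that $R=N-u\partial_u$. The state $e^{X^2/2}$ is annihilated by $u$, and the others are obtained from it by acting with $\partial_u$. The function $1/u$ has the same two properties if we work modulo polynomials. Up to normalization, therefore,
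\begin{equation}\label{poles}
\mathrm{Hermite}_j(\mathrm iX)\,e^{X^2/2}\quad\longleftrightarrow\quad u^{-1-j}\in\bC[u^{\pm1}]\big/\bC[u].
\end{equation}
In the holomorphic representation, the rotation replaces polynomials by polar parts.

For elements $f_1,\dots,f_k$ of a ring $\cB$, we define the space of polar parts by
\begin{equation}
\Pol_{f_1,\dots,f_k}(\cB)=\cB\big[(f_1\cdots f_k)^{-1}\big]\Big/\sum_i\cB\big[(f_1\cdots\widehat{f_i}\cdots f_k)^{-1}\big],
\end{equation}
where the hat denotes omission. This is the $k$-th local cohomology group in its \v Cech description. Two lists of $k$ elements that generate the same ideal give isomorphic spaces, and the isomorphism commutes with derivations and with ring homomorphisms.\footnote{The \v Cech complex of the combined list projects onto that of either list. Dropping a redundant generator $f$ does not change the cohomology, because the kernel of the projection is a \v Cech complex over $\cB[1/f]$ for elements that generate the unit ideal, which is acyclic.}

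At the $k$-th saddle on $\CP^\infty$ the coordinates $w_0,\dots,w_{k-1}$ are rotated. The thimble wave functions for flux $N$ are the rank $N$ part of
\begin{equation}
\cC^k=\Pol_{w_0,\dots,w_{k-1}}\big(\cS[1/w_k]\big).
\end{equation}
A basis consists of the monomials in which $w_0,\dots,w_{k-1}$ have negative exponents, $w_k$ has any exponent, and the remaining exponents are nonnegative. Counting them gives the $k$-th term of (\ref{half}) without its sign.

Taking the polar part in $w_k$ is an $\cS$-linear map $d:\cC^k\to\cC^{k+1}$. Let $K^k$ be the span of the monomials whose first $k$ exponents are negative and whose other exponents are nonnegative. Then $\cC^k=K^k\oplus K^{k+1}$, and $d$ kills $K^k$ and is the identity on $K^{k+1}$. Since $K^0=\cS$, the sequence
\begin{equation}\label{cousin}
0\to\cS\to\cC^0\xrightarrow{\ d\ }\cC^1\xrightarrow{\ d\ }\cdots
\end{equation}
is exact.\footnote{This is the Grothendieck--Cousin complex of projective space \cite{Kempf}. Its role as a complex of instantons between saddles is explained in \cite{Wu,FLN}.} For any $\cS$-algebra $\cB$ we write $\cC^k(\cB)=\cB\otimes_\cS\cC^k=\Pol_{w_0,\dots,w_{k-1}}(\cB[1/w_k])$.

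\subsubsection*{Adding impurities}
We now make two claims, which will be proved in section \ref{model}.

\noindent{\bf Claim 1.} {\it $\cM$ is a free $\cS$-module, $\cM=\cS\otimes E$. The generators with $n$ impurities have rank $\ell\le n$.}

\noindent{\bf Claim 2.} {\it For all $k\ge0$ and $r\ge1$, the map $\rho_k$ induces an isomorphism $\cM[1/w_k]/J^r\to\cB_k/J^r$.}

The first claim says that $\cH_N^*$ is a direct sum of copies of the $\CP^\infty$ model, with flux $N-\ell$ for each generator of rank $\ell$. Passing to the $k$-th thimble in every copy gives the rank $N$ part of $\cC^k(\cM)$. We take this as the space of thimble wave functions in the full theory.

The second claim says that (\ref{ansatz}) gives coordinates on the phase space, to all orders in the unstable directions. Every element of $\cC^k$ is killed by some power of $J$, and $w_k$ acts invertibly. So $\cC^k$ is a union of modules over the rings $\cS[1/w_k]/J^r$, and Claim 2 implies $\cC^k(\cM)=\cC^k(\cB_k)$. Using (\ref{ideal}) to change generators, we get
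\begin{equation}\label{factor}
\cC^k(\cM)\big|_{\text{rank }N}=c^N\,\bC[t]\otimes\cO_k,\qquad\cO_k=\Pol_{u_1,\dots,u_k}(\cA_k).
\end{equation}
We define $\cV_k$ to be the dual of $c^N\cO_k$. In particular $\cV_0=\bC$.

This space has a simple description. By Kostant's theorem \cite{Kostant}, $\bC[\Phi]$ is the tensor product of $\bC[u]$ with a $GL_k$-stable subspace. Hence $\cA_k\cong\bC[u]\otimes\bar\cA_k$ with $\bar\cA_k=\cA_k/(u)$, and
\begin{equation}\label{Ok}
\cO_k\cong\frac{\bC[u_1^{-1},\dots,u_k^{-1}]}{u_1\cdots u_k}\otimes\bar\cA_k .
\end{equation}
By the Cayley--Hamilton theorem, $\bar\cA_k$ is generated by traces of products of the matrices $\Psi_\alpha\Phi^i$ with $i<k$. Each of these matrices has $R\ge-k$ and carries at least one impurity. Therefore
\begin{equation}\label{bound}
R\ \ge\ k(N-n)+\tfrac12k(k+1)\qquad\text{on }\cH_\infty\otimes\cV_k.
\end{equation}
At given charges, only finitely many $k$ contribute, and each contributes a finite-dimensional space.

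\subsubsection*{The exact sequence}
By Claim 1, tensoring (\ref{cousin}) with $\cM$ preserves exactness. Take the rank $N$ part, insert (\ref{factor}) and dualize. This gives the exact sequence (\ref{main}). The last map is the usual one, because $\rho_0(s)=c^N\langle s,e^{\Tr W}\rangle$.

It remains to check that $\partial$, the transpose of $d$, commutes with multiplication by traces. A single trace $\Tr\gamma$ is additive on block-diagonal matrices, so the transpose of multiplication by $\Tr\gamma$ is a derivation of $\cM$. It extends to fractions by the quotient rule, so it acts on each $\cC^k(\cM)$ and commutes with $d$. By (\ref{ansatz}), $\rho_k$ carries it to $\partial/\partial t_\gamma$, which acts only on the factor $\bC[t]$ in (\ref{factor}). Its transpose is then multiplication by $\Tr\gamma$ on the first factor of $\cH_\infty\otimes\cV_k$. This completes the derivation of (\ref{main}).

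\subsubsection*{The trace relation dual to a thimble state}
For one giant write $\Phi=\phi$ and $u=-\phi$, so that $w_0=cu$. Any $s\in\cH_\infty^*$ comes from some $s'\in\cH_{N'}^*$ with $N'$ large. Multiplication by $w_0$ is dual to adding a zero row and column, so $s$ corresponds to $w_0^{N-N'}s'\in\cC^0(\cM)$. Expanding $\det_{N'}(u+Z-\psi)$ in $u$ and keeping the poles gives
\begin{equation}\label{firstmap}
ds=c^N\sum_{j\ge0}u^{-1-j}\,\big\langle s,\ e^{\Tr W}e_{N+1+j}(Z-\psi)\big\rangle .
\end{equation}
Label the basis of $\cV_1$ by the monomials it is dual to. The transpose of (\ref{firstmap}) is then
\begin{equation}\label{dictionary}
\partial\,\big|u^{-1-j}\,\Psi_{\alpha_1}\cdots\Psi_{\alpha_r}\big\rangle=\text{coefficient of }\Psi_{\alpha_1}\cdots\Psi_{\alpha_r}\text{ in }e_{N+1+j}(Z-\psi).
\end{equation}
For $r=0$, the state (\ref{poles}) maps to the column of height $N+1+j$, as proposed in \cite{LS}. Each open string replaces one $Z$ in that column by an open word.

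As an example, take $N=1$ and $R=0$, with three copies of a bosonic impurity $Y$. Write $\Psi=\Psi_Y$ and omit the factor $c$. By (\ref{bound}) only $k\le3$ can occur, and the wave functions are
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l}
k=0&t_{Y^3},\quad t_{Y^2}t_Y,\quad t_Y^3\\
k=1&\Psi^3/u^2,\quad t_Z\Psi^3/u,\quad t_Y\Psi^2/u,\quad\Psi\Psi_{YY}/u\\
k=2&(\tr\Phi\Psi)^3/u_1^2u_2,\quad t_Z(\tr\Phi\Psi)^3/u_1u_2,\quad(\tr\Phi\Psi)^2\tr\Psi/u_1u_2\\
k=3&(\tr\Phi^2\Psi)^3/u_1u_2u_3 .
\end{array}
\end{equation}
The sum $3-4+3-1=1$ counts the operator $Y^3$. Up to signs, the four $k=1$ states map to $e_3(Y)$, $0$, $e_2(Y)\Tr Y$ and $\Tr Y\Tr Y^2-\Tr Y^3$, which span the two trace relations. The zero shows that (\ref{main}) need not be a minimal resolution. Without impurities it has the same number of generators at each charge as the Koszul complex of \cite{Lee}, so it is minimal and the two are isomorphic.

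\subsubsection*{Partition functions}
Exactness implies that at any fixed charges, and for every $K\ge0$,
\begin{equation}\label{ineq}
(-1)^K\bigg[\sum_{k=0}^K(-1)^k\dim(\cH_\infty\otimes\cV_k)-\dim\cH_N\bigg]=\dim\partial(\cH_\infty\otimes\cV_{K+1})\ \ge\ 0 .
\end{equation}
Stopping at an even number of giants gives an upper bound on the degeneracy, and stopping at an odd number gives a lower bound. This does not require supersymmetry. It applies, for example, to the full spectrum of free $\mathcal N=4$ SYM.

Now take $K\to\infty$ and sum over charges. If $\bar Z_k$ is the generating function of $\bar\cA_k$, then
\begin{equation}\label{gge}
Z_N=Z_\infty\sum_{k=0}^\infty q^{kN}\,\frac{(-1)^kq^{k(k+1)/2}}{(q)_k}\,\bar Z_k=Z_\infty\sum_{k=0}^\infty q^{kN}\frac{\bar Z_k}{(q^{-1})_k}.
\end{equation}
If we give $\Phi$ its own fugacity $\xi$, the generating function of $\cA_k$ is $\bar Z_k/(\xi)_k$, with $\bar Z_k$ polynomial in $\xi$ at each order in the impurities. So the summand is the partition function of a $U(k)$ matrix model, continued to $\xi=1/q$. Let $f=q+f_Y$ count the original letters. Open words are counted by $f_Y+f_Y^2/(1-f)$, so the letters $\Phi,\Psi_\alpha$ are counted by a function $\hat f$ with
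\begin{equation}
1-\hat f=1-\frac1q\Big(1+f_Y+\frac{f_Y^2}{1-f}\Big)=\frac{(1-q)(1-q^{-1})}{1-f}.
\end{equation}
Thus (\ref{gge}) is the expansion of \cite{GL}, including its analytic continuation. For the $1/16$-BPS index,
\begin{equation}\label{letters}
1-f=\frac{(1-q)(1-x_1)(1-x_2)}{(1-v_1)(1-v_2)},\qquad1-\hat f=\frac{(1-q^{-1})(1-v_1)(1-v_2)}{(1-x_1)(1-x_2)},
\end{equation}
with $qx_1x_2=v_1v_2$. This $\hat f$ is the index of the modes on a wrapped D3 brane \cite{Imamura}.

\subsubsection*{Including the supercharge}
The $1/16$-BPS letters are the Taylor coefficients of a superfield $\Xi$ on $\bC^{2|3}$ that vanishes at the origin. The tree-level supercharge acts by $Q\Xi=\Xi^2$ \cite{CY}. The letter $Z$ multiplies a single odd coordinate. It follows that $QZ=0$ and that $Z^2$ does not appear in any $QY_a$. So every term in the image of $Q$ contains an impurity.

Since $Q$ commutes with restriction to block-diagonal matrices, its transpose is a derivation of $\cM$. By the last remark, this derivation annihilates every $w_j$. It is therefore $\cS$-linear, so it acts on $\cC^k(\cM)$ and commutes with $d$. Dually, $Q$ acts on every term of (\ref{main}) and commutes with $\partial$.

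The supercharge preserves the grading by the fugacities in (\ref{letters}). Every impurity has positive total degree in $x_i,v_i$, and only finitely many have a given degree. By (\ref{bound}), the double complex is then finite-dimensional at each order in the fugacities. Its rows (\ref{main}) are exact, so
\begin{equation}\label{Qcoh}
H(\cH_N,Q)\cong H\Big(\bigoplus_{k\ge0}\cH_\infty\otimes\cV_k,\ \partial+(-1)^kQ\Big).
\end{equation}
A class is monotone in the sense of \cite{CL} exactly when it has a representative in the $k=0$ term. Every representative of a fortuitous class involves the giant thimbles. We have not shown that the action of $Q$ on the open strings is equivalent to the supercharge of $U(k)$ SYM, although (\ref{letters}) suggests this.

\section{A finite model for the field space}\label{model}

The half-BPS model of \cite{LS} was regulated by replacing $\CP^\infty$ with $\CP^m$. We will prove Claims 1 and 2 using a version of this regulator that includes impurities.

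\subsubsection*{The regulator}
Let $A,B,C_a$ be $m\times m$ matrices, with $SL_m\times SL_m$ acting by left and right multiplication. The family
\begin{equation}\label{pencilfamily}
D_N=\det\nolimits_{mN}\Big(A+B\otimes Z-\sum_aC_a\otimes Y_a\Big)
\end{equation}
defines a homomorphism
\begin{equation}
\kappa_m:\cM\to\cM^{(m)}=\bC[A,B,C_a]^{SL_m\times SL_m},\qquad\sum_jw_jz^j\mapsto\det(A+zB).
\end{equation}
Rank $N$ corresponds to total degree $mN$, and $R$ and $n_a$ are the degrees in $B$ and $C_a$.

This map is onto. Indeed, by \cite{DW,DZ,SV}, the $SL_m\times SL_m$ invariants of matrices $A_i$ are spanned by the functions $\det(\sum_iA_i\otimes X_i)$, where the $X_i$ are numerical square matrices of any common size. The span is unchanged if we require the matrix multiplying $A$ to be invertible, since such matrices are dense. Factoring it out leaves (\ref{pencilfamily}).

The map is also one-to-one when $R+n\le m$, for every $N$. At $A=1$, (\ref{pencilfamily}) equals $e^{\Tr W}$ with each $t_\gamma$ a nonzero multiple of $\tr\gamma(B,C)$. These traces obey no relations of degree at most $m$. So $\kappa_m(s)=0$ implies $\langle s,e^{\Tr W}\rangle=0$ identically in $t$, and hence $s=0$.

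\subsubsection*{Proof of Claim 1}
We first show that the locus $w_0=\dots=w_m=0$ has codimension $m+1$ in the space of pairs $(A,B)$.\footnote{This codimension is known \cite{Waterhouse}. We include the short argument.} On this locus $A+zB$ has a polynomial null vector $\sum_iv_iz^i$, and we may assume $v_0\ne0$. Then $Av_0=0$ and $Bv_i=-Av_{i+1}$. If the $v_i$ span a space $U$ of dimension $j$, it follows that $A$ and $B$ both map $U$ into a space $U'$ of dimension $j-1$. For fixed $U,U'$ this imposes $2j(m-j+1)$ linear conditions. Subtracting the dimensions of the two Grassmannians, the codimension is at least
\begin{equation}
2j(m-j+1)-j(m-j)-(j-1)(m-j+1)=m+1 .
\end{equation}

So the homogeneous polynomials $w_0,\dots,w_m$ form a regular sequence. This implies that $\bC[A,B,C_a]$ is a free module over $\bC[w_0,\dots,w_m]$, and that any graded complement of the ideal $(w)$ is a space of free generators. Choose the complement to be stable under $SL_m\times SL_m$ and take invariants. This shows that $\cM^{(m)}$ is free too.

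Now let $E$ be a graded complement of $(w_0,w_1,\dots)\cM$ in $\cM$. For $R+n\le m$, the map $\kappa_m$ identifies $\cS\otimes E\to\cM$ with the corresponding map for $\cM^{(m)}$, which is an isomorphism. Since $m$ is arbitrary, $\cM=\cS\otimes E$.

The rank $\ell$ part of $E$ is dual to the space of operators in $\cH_\ell$ that vanish on all matrices of the form $Z=Z'\oplus z$, $Y_a=Y_a'\oplus0$. An operator is determined by its values for diagonal $Z$. Expand it there in monomials in the matrix elements of the $Y_a$. Invariance under diagonal gauge transformations forces the row indices of each monomial to be a permutation of its column indices, so at most $n$ different indices occur. If $\ell>n$, each monomial misses an index, which we can permute to the last place. Its coefficient is then visible on matrices of the above form, so it vanishes. Hence $\ell\le n$.

\subsubsection*{Zooming in on the $k$-th saddle}
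Take $m\ge k$ and consider the pairs
\begin{equation}\label{slice}
A+zB=g\,P(z)\,h,\qquad P(z)=\begin{pmatrix}z-\Phi&0\\0&1-z\Theta\end{pmatrix},
\end{equation}
with $g,h\in GL_m$ and blocks of sizes $k$ and $m-k$. The group $G=GL_k\times GL_{m-k}$ acts freely on $(g,h,\Phi,\Theta)$ by conjugating $P$ and compensating in $g$ and $h$. The quotient is a smooth affine variety of dimension $2m^2$, and (\ref{slice}) is a map $\pi$ from it to the space of pairs.\footnote{What follows is an explicit slice argument of the kind introduced by Luna \cite{Luna}.} With $c=\det g\det h$ we have
\begin{equation}
\det(A+zB)=c\,\det(z-\Phi)\det(1-z\Theta).
\end{equation}
So (\ref{ideal}) holds here as well, and the preimage of the locus $\{J=0,\ w_k\ne0\}$ is the set where $\Phi$ is nilpotent. We need three properties of $\pi$ over this locus.

First, it is onto. This is the Weierstrass canonical form \cite{Gantmacher}: if $\det(A+zB)$ vanishes to order exactly $k$ at $z=0$, then $A+zB$ has the form (\ref{slice}) with $\Phi$ nilpotent.

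Second, it is one-to-one. Suppose $aP(z)=P'(z)b$ for constant matrices $a,b$, with $\Phi$ and $\Phi'$ nilpotent. The upper right block gives $a_{12}=-\Phi'b_{12}$ and $b_{12}=-a_{12}\Theta$. So $a_{12}=\Phi'a_{12}\Theta$, and iterating gives $a_{12}=b_{12}=0$. In the same way $a_{21}=\Theta'a_{21}\Phi$, so $a_{21}=b_{21}=0$. The diagonal blocks then give $a=b$. Thus two representations (\ref{slice}) of the same pair differ by an element of $G$.

Third, its derivative is invertible. It suffices to check this at $g=h=1$. The calculation just given, with $P'=P$, shows that $(a,b)\mapsto aP-Pb$ is injective on off-diagonal blocks. By counting dimensions, it produces every off-diagonal variation of $(A,B)$. The block-diagonal variations are produced by left multiplication together with variations of $\Phi$ and $\Theta$. So the derivative is onto, and the two spaces have the same dimension.

These properties say that the restriction of $\pi$ over the subscheme $\{J^r=0,\ w_k\ne0\}$ is \'etale and bijective. Over $\bC$ such a map is an isomorphism. Now include the matrices $C_a$, written in the frame defined by $g$ and $h$, and take $SL_m\times SL_m$ invariants. This commutes with the quotient by $J^r$, because the group is reductive and the $w_j$ are invariant. An invariant can depend on $g$ and $h$ only through their determinants. Invariance under the scalar matrices in $G$ leaves only the product $c$. Therefore
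\begin{equation}\label{local}
\cM^{(m)}[1/w_k]\big/J^r\ \cong\ \cB_k^{(m)}\big/J^r,\qquad\cB_k^{(m)}=\bC[c^{\pm1}]\otimes\bC[\Phi,\Theta,C_a]^G.
\end{equation}

\subsubsection*{Proof of Claim 2}
Split the $C_a$ into blocks and abbreviate $C^{ij}Y=\sum_aC_a^{ij}\otimes Y_a$. On (\ref{slice}), the determinant (\ref{pencilfamily}) factors as
\begin{equation}\label{schur}
c^N\det\big(1-\Theta Z-C^{22}Y\big)\,\det\Big(Z-\Phi-C^{11}Y-C^{12}Y\,\frac1{1-\Theta Z-C^{22}Y}\,C^{21}Y\Big).
\end{equation}
This is the ansatz (\ref{ansatz}) with
\begin{equation}\label{subst}
t_\gamma\propto\tr\gamma(\Theta,C^{22}),\qquad\Psi_{Y_a}=C_a^{11},\qquad\Psi_{Y_a\omega Y_b}=C_a^{12}\,\omega(\Theta,C^{22})\,C_b^{21},
\end{equation}
where $\omega$ is any word, possibly empty, and the constants of proportionality are nonzero. The substitution (\ref{subst}) is a map $\tau_m:\cB_k\to\cB_k^{(m)}$. Equation (\ref{schur}) says that $\tau_m\rho_k$ equals $\kappa_m$ followed by the isomorphism (\ref{local}). So it is enough to fix $r$, the rank and the charges, and to show that $\tau_m$ and $\kappa_m$ are isomorphisms there for large $m$.

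The expressions (\ref{subst}), together with $\Phi$, are exactly the generators of the $GL_{m-k}$ invariants. Hence $\tau_m$ is onto. It is one-to-one wherever the words labeling the $t$'s and $\Psi$'s have total length at most $m-k$. Multiplication by the $u_j$ does not change this length, so both statements also hold modulo $J^r$. By the description of $\bar\cA_k$ below (\ref{Ok}), the degree in $\Phi$ is at most $k(r+n)$ modulo $J^r$. Fixing $N$, $R$ and $n$ therefore bounds the total length. So $\tau_m$ is an isomorphism for large $m$.

By Claim 1, $\cM[1/w_k]/J^r$ has a basis of elements $\epsilon\prod_jw_j^{a_j}$, where $\epsilon$ runs over a homogeneous basis of $E$. Here $a_k$ is any integer, the other exponents are nonnegative, and $\sum_{j<k}a_j<r$. If $\epsilon$ has rank $\ell\le n$ and charge $R_\epsilon$, then
\begin{equation}
R_\epsilon+\sum_{j>k}(j-k)a_j=R-kN+k\ell+\sum_{j<k}(k-j)a_j\ \le\ R-kN+k(n+r).
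\end{equation}
For large $m$, these basis elements therefore involve only $w_j$ with $j\le m$ and generators with $R_\epsilon+n\le m$. Such generators map to part of a free basis of $\cM^{(m)}$, so $\kappa_m$ is one-to-one. We already know that it is onto. This proves Claim 2, and with it (\ref{main}).

\section{Relations among trace relations}\label{loop}

For nonempty words $\beta_i$, let $\Lambda(\beta_1,\dots,\beta_j)\in\cH_\infty$ be the symmetric multilinear expression with $\Lambda(\beta,\dots,\beta)=j!\,e_j(\beta)$. The expressions with $j>N$ generate the ideal of trace relations. They satisfy the open loop equations \cite{BG}
\begin{equation}\label{ole}
\Lambda(\alpha,\beta_1,\dots,\beta_j)+\sum_i\Lambda(\beta_1,\dots,\alpha\beta_i,\dots,\beta_j)=\Tr\alpha\ \Lambda(\beta_1,\dots,\beta_j),
\end{equation}
and the same equations with $\alpha\beta_i$ replaced by $\beta_i\alpha$. Let $\cR_>$ be the $\cH_\infty$-module generated by symmetric symbols $L(\beta_1,\dots,\beta_j)$ with $j>N$, subject only to these two sets of equations for $j>N$. In section 2.2 of \cite{BG} it was conjectured that $L\mapsto\Lambda$ is an isomorphism from $\cR_>$ to the ideal of trace relations.

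The map is onto, so we need to show that it is one-to-one. Equivalently, we will show that every linear functional $\sigma$ on $\cR_>$ with definite charges is pulled back from $\cH_\infty$. The plan is to turn $\sigma$ into a wave function $\sigma_1$ on the thimble of one giant, to check that $d\sigma_1=0$, and then to use exactness.

\subsubsection*{A generating function}
Let $P=p_0+\mu$, where $\mu=\sum_\beta p_\beta\,\beta$ runs over all nonempty words, and let $\cB=\bC[t,p]$. Define
\begin{equation}\label{sigma}
\sigma(W,P)=\sum_{j>N}\frac{p_0^{N-j}}{j!}\big\langle\sigma,\ e^{\Tr W}L(\underbrace{\mu,\dots,\mu}_j)\big\rangle\ \in\ \cB[1/p_0]\big/\cB .
\end{equation}
This is a finite sum, it is homogeneous of degree $N$ in $P$, and it determines $\sigma$.

As in \cite{BG}, the loop equations express a gauge invariance. Vary $\delta P=\alpha P$ and $\delta W=-\alpha$. For $j>N$, the coefficient of $p_0^{N-j}$ in the variation vanishes by (\ref{ole}). The one remaining term has no pole. The same holds for $\delta P=P\alpha$. These variations preserve $\cB$ and lower the total word length, so their exponentials are finite sums. It follows that for any series $g,h$ in the letters with constant term one,
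\begin{equation}\label{gauge}
\sigma(W-\log g-\log h,\ gPh)=\sigma(W,P),
\end{equation}
up to a polynomial in $t$, $p$ and the coefficients of $g$ and $h$.

\subsubsection*{Reducing to one giant}
Restricting (\ref{sigma}) to $P=c(Z-\phi-\psi)$ gives an element $\sigma_1\in\cC^1(\cB_1)=\cC^1(\cM)$ of rank $N$. The family $e^{\Tr W}\det P$ gives a homomorphism $\iota:\cM\to\cB$, with $w_0=p_0$ and $w_1=p_Z+t_Zp_0$. We claim that
\begin{equation}\label{recover}
\iota(\sigma_1)=\sigma(W,P)\qquad\text{in }\cC^1(\cB).
\end{equation}

Let $\widehat\cB$ be the completion of $\cB[1/w_1]$ in powers of $p_0$, so that $\cC^1(\cB)=\widehat\cB[1/p_0]/\widehat\cB$. Over this ring we can write
\begin{equation}\label{prep}
P=c\,g\,(Z-\phi-\psi)\,h
\end{equation}
with $c$ invertible, as follows. Since $p_Z$ is invertible, the part of $P$ without impurities has a root $\phi$ divisible by $p_0$. That part is then $Z-\phi$ times an invertible series in $Z$, which we divide out. Suppose inductively that we have reached $Z-\phi-\psi+\eta$, where every term of $\eta$ has at least $n\ge1$ impurities. Each such word has the form $Z^iO_\alpha Z^j$. Dividing $Z^i$ and $Z^j$ by $Z-\phi$ gives
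\begin{equation}
\eta=-\psi'+a(Z-\phi)+(Z-\phi)b,
\end{equation}
where $\psi'$ contains only open words. The sums over $i$ and $j$ converge because $p_0$ divides $\phi$. Multiplying by $1-a$ on the left and $1-b$ on the right replaces $\psi$ by $\psi+\psi'$ and leaves an error with at least $n+1$ impurities. This proves (\ref{prep}).

So over $\widehat\cB$ the family $e^{\Tr W}\det P$ is the one-giant ansatz with $W'=W+\log g+\log h$. Hence $\iota(\sigma_1)=\sigma(W',c(Z-\phi-\psi))$, and (\ref{gauge}) turns this into (\ref{recover}).

Equation (\ref{recover}) has two consequences. First, $\sigma_1$ determines $\sigma$, because $w_1$ is not a zero divisor modulo $p_0$ and so $\cB[1/p_0]/\cB\to\cC^1(\cB)$ is one-to-one. Second, $\iota(d\sigma_1)=0$, because (\ref{sigma}) has no pole in $w_1$.

\subsubsection*{Two giants from one determinant}
To conclude that $d\sigma_1=0$, we show that $\iota$ is one-to-one on $\cC^2(\cM)$. Restrict the two-giant ansatz to a companion matrix $\Phi$, so that
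\begin{equation}
Z-\Phi-\psi=\begin{pmatrix}Z-\psi_{11}&-b\\u_2-\psi_{21}&Z+u_1-\psi_{22}\end{pmatrix},\qquad b=1+\psi_{12}.
\end{equation}
This restriction is a map $\cB_2\to\cB'=\bC[c^{\pm1},t,u_1,u_2,\Psi_\alpha]$. Since $b$ is an invertible series, the restricted family equals $e^{\Tr W}\det_NP$ with
\begin{equation}
P=c\,b\,\big[u_2-\psi_{21}+(Z+u_1-\psi_{22})\,b^{-1}(Z-\psi_{11})\big].
\end{equation}
So $\cM\to\cB_2\to\cB'$ factors through $\iota$. It is therefore enough to show that $\Pol_{u_1,u_2}(\cB_2)\to\Pol_{u_1,u_2}(\cB')$ is one-to-one.

Suppose the kernel is nonzero. By (\ref{Ok}), we can multiply an element of it by a monomial in the $u_i$ to obtain an element $F/u_1u_2$ with $F\notin(u_1,u_2)$. Its image vanishes only if $F=0$ when $\Phi$ is a nilpotent Jordan block, for all values of the other variables. By gauge invariance and continuity, $F$ then vanishes for all nilpotent $\Phi$. The ideal $(\tr\Phi,\det\Phi)$ is prime, so $F$ belongs to it, and averaging over $U(2)$ makes the coefficients invariant. This is a contradiction.

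Thus $d\sigma_1=0$, and by exactness $\sigma_1=ds$ for some $s\in\cH_\infty^*$. Comparing (\ref{firstmap}) with (\ref{sigma}), the pullback of $s$ to $\cR_>$ also restricts to $ds$. Since the restriction determines the functional, $\sigma$ is the pullback of $s$. This proves the conjecture.

\appendix
\section{Fermionic letters}\label{fermions}

Let $V$ be the span of the impurities, and fix $n$, $R$ and the rank. The spaces in (\ref{main}), and the duals of those in Claims 1 and 2, are built from $V$ by operations that commute with linear changes of the $Y_a$. By polarization, each has the form
\begin{equation}\label{polarize}
(U\otimes V^{\otimes n})_{S_n},
\end{equation}
where $U$ is the corresponding space for $n$ distinct bosonic impurities, each occurring once. The maps between these spaces come from $S_n$-equivariant maps between the $U$'s.

If some letters are fermionic, we give $t_\gamma$ and $\Psi_\alpha$ the statistics of their words. Then (\ref{polarize}) holds with the same $U$ and the same maps, provided that permutations act on $V^{\otimes n}$ with the usual signs. To see this, substitute for the $n$ bosonic impurities arbitrary Grassmann-even linear combinations of the $Y_a$.

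The operation (\ref{polarize}) preserves exact sequences and isomorphisms, because $S_n$ is finite. For the same reason, the generators $E$ can be chosen to be $S_n$-stable. So Claims 1 and 2 and the sequence (\ref{main}) hold with fermions. The statement proved in section \ref{loop} does not single out $Z$. There we can polarize all the letters, so it holds even if none of them is bosonic.

\end{document}
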